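\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}[defin]{Example}
\newtheorem{quest}[defin]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tsig}{\tilde\sigma}

\title[Simultaneous Topological Conjugacy]{The Simultaneous Topological Conjugacy Problem in Thompson's Groups $F$ and $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether two finite tuples in Thompson's group $F$, or in $T$, are simultaneously conjugate by an arbitrary homeomorphism. Nothing is assumed about the groups that the tuples generate. The proof rests on a rigidity theorem: whenever a conjugator exists, there is one described by a finite automaton, although it may fail to be linear on every interval. The same method decides semiconjugacy of actions on the circle, and it applies to all piecewise linear maps with rational data whose slopes are powers of one integer.
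\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $I=[0,1]$ that have finitely many breakpoints, all dyadic, and whose slopes are powers of $2$. Its analogue on the circle $S^1=\R/\Z$ is Thompson's group $T$; see \cite{cfp}. We work in larger groups. Let $X$ be $I$ or $S^1$ and let $n\ge2$. We write $\PL_{\Q,n}(X)$ for the group of orientation-preserving piecewise linear homeomorphisms of $X$ that preserve the rational points, have finitely many breakpoints, all rational, and have slopes in $n^{\Z}$. These groups contain the Higman--Thompson groups $F_n$ and, after rescaling the circle, $T_{n,r}$.

Two tuples $(y_1,\dots,y_k)$ and $(z_1,\dots,z_k)$ of homeomorphisms of $X$ are \emph{topologically conjugate} if some orientation-preserving homeomorphism $\varphi$ of $X$ satisfies $\varphi y_i\varphi^{-1}=z_i$ for all $i$. The \emph{simultaneous topological conjugacy problem} asks for an algorithm that decides this. In other words, it asks us to recognize when two actions of a finitely generated group are the same dynamical system.

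The earlier algorithms look for a piecewise linear conjugator. Guba and Sapir \cite{gusa} solved the conjugacy problem in $F$, Brin and Squier \cite{brinsquier} described the conjugacy classes of piecewise linear homeomorphisms of $I$, and Belk and Matucci \cite{bema} treated $F$, $T$ and $V$ together. Kassabov and Matucci \cite{kama} solved the simultaneous conjugacy problem in $F$ and in many related groups, among them $\PL_{\Q,n}(I)$. Their method recovers a conjugator from its initial slope and stops because there are finitely many breakpoints. A topological conjugator preserves no slopes, and it may be unique and nowhere linear (Example~\ref{ex:ternary}). It is therefore not even clear that the set of conjugate pairs is recursively enumerable. In the higher-dimensional group $2V$, topological conjugacy is undecidable already for single elements, by work of Salo \cite{salo}.

Finite combinatorial descriptions of one-dimensional actions are known under dynamical hypotheses. Examples are the dynamical diagrams of geometrically fast generating sets \cite{fast} and the ping-pong partitions of locally discrete, virtually free analytic groups \cite{pingpong}. Our main result needs no such hypothesis.

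\begin{thm}\label{A}
Let $X$ be $I$ or $S^1$. There is an algorithm whose input is a $k$-tuple in $\PL_{\Q,n}(X)$ and a $k$-tuple in $\PL_{\Q,m}(X)$, for any $k,n,m$, and which decides whether they are topologically conjugate. If they are, it returns a finite description of a conjugator. In particular, $F$ and $T$ have solvable simultaneous topological conjugacy problem.
\end{thm}

To say what the description is, consider the intervals $[j/(qn^d),(j+1)/(qn^d)]$ with $q$ fixed and $j,d$ varying. We call a homeomorphism \emph{self-similar} if, for some $q$, it sends the endpoints of these intervals to rational points and its restrictions to them give only finitely many maps after rescaling domain and range to $[0,1]$.

\begin{thm}\label{B}
Consider two tuples as in Theorem~\ref{A}.
\begin{enumerate}
\item[(i)] If they are topologically conjugate, then they are conjugate by a self-similar homeomorphism. This map and its inverse are H\"older continuous.
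\item[(ii)] If the first tuple generates a group acting minimally on $S^1$, or on $(0,1)$, then every conjugator is self-similar.
\item[(iii)] If $X=S^1$ and the first tuple generates an infinite group, then the tuples are topologically conjugate if and only if, for every $r$, the boundary fixed points of the words of length at most $r$ can be matched in the sense of Definition~\ref{def:matching}.
\end{enumerate}
\end{thm}

Part (ii) extends to all finitely generated minimal subgroups a phenomenon known for the automorphisms of the Thompson groups themselves. These were studied by Brin \cite{brin} and by Brin and Guzm\'an \cite{bringuzman}, and were described by finite transducers in \cite{bcmno} and \cite{golanFn}. Our count of rescaled restrictions is modelled on the count of local actions in \cite{bcmno}. The finiteness used in Section~\ref{sec:fixed} is the one that underlies the Stallings core of a subgroup of $F$ \cite{gosa}; for the dynamics of closed subgroups see also \cite{golanfin}.

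On the circle one often classifies actions up to the weaker relation of semiconjugacy. By a theorem of Ghys \cite{ghys87}, its complete invariant is the bounded Euler class; see also \cite{bfh,matsumoto}.

\begin{thm}\label{C}
It is decidable whether a $k$-tuple in $\PL_{\Q,n}(S^1)$ and a $k$-tuple in $\PL_{\Q,m}(S^1)$ define semiconjugate actions of the free group of rank $k$.
\end{thm}

Combined with Rubin's theorem, Theorem~\ref{A} also decides whether a map between generating sets extends to an isomorphism, for subgroups that act locally densely (Corollary~\ref{cor:iso}). These subgroups need not be finitely presented. We do not settle the membership problem for finitely generated subgroups of $F$, nor the isomorphism problem for them when no correspondence of generators is given. To our knowledge both remain open.

Section~\ref{sec:idea} fixes notation and explains the plan. Section~\ref{sec:fixed} studies the fixed points of all the words in a tuple, and Section~\ref{sec:matching} builds a conjugator from them. Section~\ref{sec:selfsimilar} shows that such a map has a finite description. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:conj}, and Theorem~\ref{C} in Section~\ref{sec:semi}. Section~\ref{sec:examples} contains the application to isomorphisms and an example.

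\section{The idea of the argument}\label{sec:idea}

\subsection{Notations}

Let $\Phi$ be the free group on $a_1,\dots,a_k$ and let $A=\{a_1^{\pm1},\dots,a_k^{\pm1}\}$. We view the two tuples as homomorphisms
\[
\rho:\Phi\to\PL_{\Q,n}(X),\qquad \sigma:\Phi\to\PL_{\Q,m}(X).
\]
Maps act on the left. A prime marks the object for $\sigma$ that corresponds to a given object for $\rho$.

The interval reduces to the circle as follows. Rescale both actions to $[0,\frac12]$ and extend them by the identity to $S^1$. Add one generator, acting as the identity on $[0,\frac12]$ and moving every point of $(\frac12,1)$ forward. For $\rho$ take the map with two linear pieces on $[\frac12,1]$, of slopes $n$ and $1/n$, and for $\sigma$ use $m$ and $1/m$. A conjugator of the enlarged tuples preserves the support of the new generator, so it restricts to a conjugator on $[0,\frac12]$. Conversely, the two new maps are topologically conjugate on $[\frac12,1]$, so every conjugator on $[0,\frac12]$ extends. From now on $X=S^1$ unless we say otherwise.

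For $w\in\Phi$, the set $\Fix(\rho(w))$ is a finite union of points and closed arcs. Its boundary $\partial_\rho(w)$ is a computable finite set of rational points. Put
\[
B=\bigcup_{w\in\Phi}\partial_\rho(w),\qquad \Lambda=\overline{B}.
\]
Both sets are invariant under $\rho(\Phi)$. A \emph{gap} of a nonempty closed subset of $S^1$ is a component of its complement.

Choosing lifts of the generators gives actions $\trho,\tsig$ of $\Phi$ on $\R$ that commute with $x\mapsto x+1$. An \emph{intertwiner} is a nondecreasing, left-continuous map $h:\R\to\R$ such that
\[
h(x+1)=h(x)+1\quad\text{and}\quad h\,\trho(w)=\tsig(w)\,h\quad\text{for all }w\in\Phi.
\]
We write $h(x^\pm)$ for one-sided limits. The actions $\rho$ and $\sigma$ are \emph{semiconjugate} if an intertwiner exists for some choice of lifts. They are topologically conjugate exactly when, for some choice of lifts, there is an intertwiner that is a homeomorphism.

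\subsection{Outline of the strategy}

We run two searches, one for an obstruction and one for a conjugator, and we prove that one of them succeeds.

\medskip\noindent\textbf{Step 1.} \emph{Describe the set $B$.} It consists of all the rational points of $\Lambda$, and it contains the endpoints of all gaps of $\Lambda$.

\medskip\noindent\textbf{Step 2.} \emph{Find the obstructions.} A conjugator sends $\partial_\rho(w)$ to $\partial_\sigma(w)$, which gives a finite test for each finite set of words. If all the tests are passed, we get an equivariant bijection $B\to B'$. By Step 1 it matches gaps with gaps, and so it extends to a conjugator.

\medskip\noindent\textbf{Step 3.} \emph{Describe this conjugator by a finite automaton.} By Step 1 it pulls the breakpoints of $\sigma$ back to rational points, so we can choose a grid that contains them. A small interval of the grid can then be moved by maps that are affine in both actions. Either it becomes large, or it lies in a gap. This leaves finitely many possibilities for the rescaled conjugator.

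\section{The Fixed Points of All Words}\label{sec:fixed}

\subsection{Standard intervals}

Fix an integer $q\ge2$. A \emph{standard interval of depth} $d\ge0$ is an interval
\[
\left[\frac{j}{qn^d},\frac{j+1}{qn^d}\right],\qquad j\in\Z,
\]
or its image in $S^1$. It is divided into $n$ standard intervals of depth $d+1$, its \emph{children}. The endpoints of the standard intervals form the \emph{grid}.

We call $(q,N)$ \emph{adapted} to $\rho$ if each $\rho(s)$, $s\in A$, maps every standard interval of depth at least $N$ affinely onto a standard interval. Write the pieces of the maps $\trho(s)$ on $[0,1]$ as $x\mapsto n^ex+c$. Then $(q,N)$ is adapted as soon as $q$ is a common denominator of all the breakpoints and all the numbers $c$, and $N\ge|e|$ for all the exponents $e$. In particular we can also ask that $\frac1q\Z$ contain any given finite set of rationals.

\begin{defin}
Let $(q,N)$ be adapted. A standard interval $u$ of depth greater than $N$ is \emph{inert} if every $\rho(w)$ maps $u$ affinely onto a standard interval of depth greater than $N$.
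\end{defin}

The children of an inert interval are inert.

\begin{lem}\label{lem:inert}
Let $u$ be a standard interval of depth greater than $N$.
\begin{enumerate}
\item[(i)] If $u$ is not inert, there are standard intervals $u=u_0,u_1,\dots,u_l$ with $u_{i+1}=\rho(s_i)u_i$ and $s_i\in A$, such that $u_0,\dots,u_{l-1}$ have depth greater than $N$ and $u_l$ has depth at most $N$. In particular, some $\rho(w)$ maps $u$ affinely onto $u_l$.
\item[(ii)] If $u$ is inert and $\rho(w)$ fixes a point of $u$, then $\rho(w)$ is the identity on $u$. In particular, the interior of $u$ is disjoint from $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If there is no such sequence, induction on the length of $w$ shows that $u$ is inert.

(ii) Let $\lambda$ be the slope of $\rho(w)$ on $u$. For every $j\in\Z$ the map $\rho(w^j)$ is affine on $u$. Looking at the fixed point, we see that its slope there is $\lambda^j$. The lengths $\lambda^j|u|$ are bounded, so $\lambda=1$. It follows that the interior of $u$ contains no point of $B$, and hence no point of $\Lambda$.
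\end{proof}

\subsection{Periodic points}

\begin{lem}\label{lem:periodic}
Let $K\subseteq\Lambda$ be closed and invariant, and let $x\in K$ be accumulated by $K$ from the right. Suppose that $x$ is rational, or that $x$ is not accumulated by $K$ from the left. Then some $\rho(w)$ fixes $x$ and has right slope less than $1$ at $x$. In particular $x\in B$. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
If $x$ is rational, choose an adapted pair with $x\in\frac1q\Z$, and let $u_d$ be the standard interval of depth $d$ with left endpoint $x$. If $x$ is irrational, choose any adapted pair, and let $u_d$ be the standard interval of depth $d$ containing $x$. In both cases, for all large $d$, the point $x$ is the first point of $K$ in $u_d$, and the interior of $u_d$ meets $K$.

By Lemma~\ref{lem:inert}, some $\rho(w_d)$ maps $u_d$ affinely onto a standard arc $v_d$ of depth at most $N$. There are finitely many such arcs, so $v_d=v_e$ for some large $d<e$. Since $K$ is invariant, both $\rho(w_d)x$ and $\rho(w_e)x$ are the first point of $K$ in this arc. Thus $\rho(w_e^{-1}w_d)$ fixes $x$ and maps $u_d$ affinely onto $u_e$, with slope $n^{d-e}$.
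\end{proof}

\begin{cor}\label{cor:B}
The set $B$ is the set of rational points of $\Lambda$, and it contains both endpoints of every gap of $\Lambda$.
\end{cor}

\begin{proof}
An isolated point of $\Lambda$ lies in $B$. Any other point of $\Lambda$ that is rational, or is an endpoint of a gap, satisfies the hypothesis of Lemma~\ref{lem:periodic} on one of its sides.
\end{proof}

\begin{lem}\label{lem:finite}
The set $B$ is empty if and only if $\rho(\Phi)$ is finite.
\end{lem}

\begin{proof}
An orientation-preserving homeomorphism of finite order that has a fixed point is the identity. So $B$ is empty if $\rho(\Phi)$ is finite.

Suppose that $B$ is empty, and fix an adapted pair. If there are non-inert intervals of arbitrarily large depth, K\"onig's lemma gives a nested sequence $u_d$ of them. As in the previous proof, some $\rho(w)$ maps $u_d$ affinely onto $u_e\subset u_d$ with $d<e$. The fixed point of this contraction lies in $B$, a contradiction.

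Hence all intervals of some depth $d>N$ are inert. Then all slopes of all the maps $\rho(w)$ are at most $n^{d-N}$. Passing to inverses, they are also at least $n^{N-d}$. Each $\rho(w)$ therefore maps each standard arc of depth $d$ affinely onto a standard arc of depth at most $2d-N$. Only finitely many homeomorphisms do this.
\end{proof}

\section{Matching Fixed Points}\label{sec:matching}

Let $B_r$ be the union of the sets $\partial_\rho(w)$ over the words $w$ of length at most $r$. If $\rho(w)$ fixes $x$, let $\epsilon_\rho(w,x)\in\{-1,0,1\}$ be the sign of the logarithm of its right slope at $x$. This sign records the direction in which $\rho(w)$ moves the points just to the right of $x$, so topological conjugacy preserves it.

\begin{defin}\label{def:matching}
An \emph{$r$-matching} is a bijection $\theta:B_r\to B'_r$ that preserves the cyclic order and satisfies the following conditions for all words $w$ of length at most $r$ and all $x,y\in B_r$:
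\begin{enumerate}
\item[(i)] $\theta(\partial_\rho(w))=\partial_\sigma(w)$;
\item[(ii)] $\rho(w)x=y$ if and only if $\sigma(w)\theta(x)=\theta(y)$;
\item[(iii)] if $\rho(w)x=x$, then $\epsilon_\rho(w,x)=\epsilon_\sigma(w,\theta(x))$.
\end{enumerate}
\end{defin}

For each $r$, the existence of an $r$-matching is a finite check. A conjugator restricts to an $r$-matching for every $r$. We now prove the converse, and obtain a conjugator with two extra properties.

\begin{defin}
A conjugator $\varphi$ from $\rho$ to $\sigma$ is \emph{tame} if it maps the rational points onto the rational points and if, for every adapted pair, it is piecewise linear with finitely many rational breakpoints on each inert interval.
\end{defin}

\begin{prop}\label{prop:extend}
If $\rho(\Phi)$ is infinite and there is an $r$-matching for every $r$, then there is a tame conjugator.
\end{prop}

\begin{proof}
There are finitely many $r$-matchings for each $r$, and an $(r+1)$-matching restricts to an $r$-matching. By K\"onig's lemma there is an equivariant bijection $\theta:B\to B'$ that preserves the cyclic order and the signs $\epsilon$. The set $B$ is nonempty by Lemma~\ref{lem:finite}.

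By Corollary~\ref{cor:B}, the gaps of $\Lambda$ are exactly the arcs $(a,b)$ with $a,b\in B$ that contain no point of $B$. Here we allow $a=b$ if $B$ is a single point. The same is true of $\Lambda'$. So $J=(a,b)\mapsto J'=(\theta(a),\theta(b))$ is an equivariant bijection between the two sets of gaps.

Choose one gap $J=(a,b)$ in each orbit. Its stabilizer $\Phi_J$ is the stabilizer of $a$, and it is also the stabilizer of $J'$. Let $\chi,\chi':\Phi_J\to\Z$ be the logarithms, to the bases $n$ and $m$, of the right slopes at $a$ and at $\theta(a)$. Let $w\in\Phi_J$. Since $J$ contains no point of $\partial_\rho(w)$, the map $\rho(w)$ is the identity on $J$, moves all of $J$ forward, or moves all of $J$ backward, according to the sign of $\chi(w)$. The same holds for $\sigma$, $J'$ and $\chi'$, and the two signs agree. There are two cases.

If $\chi=0$, then $\Phi_J$ acts trivially on $J$ and on $J'$. We let $\varphi$ map $J$ affinely onto $J'$.

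If $\chi\ne0$, choose $g\in\Phi_J$ such that $\chi(g)$ is the positive generator of the image of $\chi$. Then $\Phi_J$ is generated by $g$ and $\ker\chi=\ker\chi'$. This kernel acts trivially on both gaps, and $g$ moves both gaps forward. Choose rational points $x\in J$ and $x'\in J'$. Let $\varphi$ map $[x,\rho(g)x]$ affinely onto $[x',\sigma(g)x']$, and extend it to $J$ by the rule $\varphi\rho(g)=\sigma(g)\varphi$.

In both cases $\varphi:J\to J'$ is an increasing $\Phi_J$-equivariant homeomorphism. It therefore extends equivariantly to the orbit of $J$. Together with $\theta$, these maps give an equivariant bijection from $B\cup(S^1\setminus\Lambda)$ to $B'\cup(S^1\setminus\Lambda')$ that preserves the cyclic order. Both sets are dense, so the bijection extends to a homeomorphism $\varphi$ of $S^1$, and $\varphi$ is a conjugator.

It remains to check that $\varphi$ is tame. By Corollary~\ref{cor:B}, it maps the rational points of $\Lambda$ onto those of $\Lambda'$. On each compact arc inside a gap it is piecewise linear with rational breakpoints and coefficients. So it maps the rational points of each gap onto those of the corresponding gap.

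Finally, let $u$ be inert. By Lemma~\ref{lem:inert}(ii), the interior of $u$ lies in a gap $J$. If $u\subset J$, we are done. Otherwise $u$ contains an endpoint of $J$. Then $\Phi_J$ fixes a point of $u$, so it acts trivially on $u$ by the same lemma, and hence on $J$. The orbit of $J$ thus falls under the first case above, and $\varphi$ is piecewise linear, with finitely many rational breakpoints, on the closure of $J$.
\end{proof}

Finite groups are handled directly.

\begin{lem}\label{lem:finitecase}
Suppose that $\rho(\Phi)$ is finite. Then $\rho$ and $\sigma$ are topologically conjugate if and only if $\sigma(\Phi)$ is finite and $\rho(a_i)$, $\sigma(a_i)$ have the same rotation number for every $i$. In that case there is a tame conjugator.
\end{lem}

\begin{proof}
The conditions are clearly necessary. On a finite group of orientation-preserving circle homeomorphisms, the rotation number is an injective homomorphism \cite{ghys01}. So if the conditions hold, $\rho$ and $\sigma$ have the same kernel, and their images are cyclic of the same order $l$. If $l=1$, take the identity. Otherwise choose $g\in\Phi$ with rotation number $1/l$ in both actions. Map the fundamental arc $[0,\rho(g)0]$ affinely onto $[0,\sigma(g)0]$ and extend equivariantly. The resulting conjugator is piecewise linear with rational data.
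\end{proof}

\section{Self-similar Maps}\label{sec:selfsimilar}

In this section we work on $\R$, with fixed lifts $\trho$ and $\tsig$. We allow maps with jumps and with constant pieces, because Section~\ref{sec:semi} needs them.

\subsection{Certificates}

A \emph{box} is a closed interval with rational endpoints, possibly a single point. A sequence of boxes is \emph{ordered} if the maximum of each box is at most the minimum of the next.

\begin{defin}
An \emph{automaton} consists of an integer $q\ge2$, a finite set $P$ of states, and the following data.
\begin{enumerate}
\item[(1)] For each $p\in P$, states $\delta(p,0),\dots,\delta(p,n-1)$ and an ordered sequence of boxes $\beta(p,0),\dots,\beta(p,n-1)$ in $[0,1]$. The first box contains $0$ and the last contains $1$.
\item[(2)] For each standard interval $u$ of depth $0$, a state $p(u)$ and a box $\beta(u)$. These boxes are ordered, and $p(u+1)=p(u)$ and $\beta(u+1)=\beta(u)+1$.
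\end{enumerate}
The automaton is \emph{strict} if, in all these sequences, the boxes have positive length and consecutive boxes share an endpoint.
\end{defin}

An automaton is a finite object, and it gives a state and a box to every standard interval. Namely, let $u_0,\dots,u_{n-1}$ be the children of $u$, from left to right. We put $p(u_i)=\delta(p(u),i)$, and we let $\beta(u_i)$ be the image of $\beta(p(u),i)$ under the nondecreasing affine surjection $[0,1]\to\beta(u)$.

\begin{defin}
A \emph{certificate} for $(\trho,\tsig)$ is an automaton together with an integer $N$, such that the following holds for each generator $a_i$ and each standard interval $u\subset[0,1]$ of depth $N$. The map $\trho(a_i)$ sends $u$ affinely onto a standard interval $v$ with $p(v)=p(u)$, and $\tsig(a_i)$ sends $\beta(u)$ affinely onto $\beta(v)$.
\end{defin}

Whether given data form a certificate is a finite check in rational arithmetic.

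\begin{lem}\label{lem:sound}
If there is a certificate, then there is an intertwiner. A strict certificate defines a self-similar intertwiner that is a homeomorphism and maps each standard interval $u$ onto $\beta(u)$. This map and its inverse are H\"older continuous.
\end{lem}

\begin{proof}
For a grid point $b$, put $h_0(b)=\max\beta(u)$, where $u$ is any standard interval with right endpoint $b$. This is well defined, because the box of the last child of $u$ has the same maximum as $\beta(u)$. The boxes of each depth are ordered, so $h_0$ is nondecreasing. Clearly $h_0(b+1)=h_0(b)+1$.

The condition defining a certificate is invariant under integer translations, and it passes from $u$ to its children. So it holds for all standard intervals of depth at least $N$. Hence $\trho(a_i)$ permutes the grid, and $h_0\trho(a_i)=\tsig(a_i)h_0$ on the grid. It follows that
\[
h(x)=\sup\{h_0(b)\mid b<x,\ b\text{ a grid point}\}
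\]
is an intertwiner.

Suppose that the automaton is strict. Then the boxes of each depth $d$ tile $\R$. Their lengths lie between $C^{-1}t_0^d$ and $Ct_1^d$, for constants $C\geq1$ and $0<t_0\le t_1<1$. So $h$ is a homeomorphism and $h(u)=\beta(u)$. The rescaled restriction of $h$ to $u$ depends only on $p(u)$, so $h$ is self-similar. A short interval of length $\ell$ contains a standard interval of length at least $\ell/(2n)$, and it is covered by two standard intervals of length at most $n\ell$. Together with the bounds on the boxes, this gives both H\"older estimates.
\end{proof}

\subsection{Finitely many profiles}

Let $h$ be an intertwiner and let $u=[a,b]$ be a standard interval. Put $h[u]=[h(a^+),h(b)]$. The \emph{profile} of $u$ is the function
\[
h_u:(0,1]\to[0,1],\qquad h_u(t)=\frac{h(a+t(b-a))-h(a^+)}{h(b)-h(a^+)},
\]
where we set $h_u=0$ if $h[u]$ is a point. The profile of $u$ determines the profiles of its children $u_i$. If it is nonzero, it also determines the relative positions of the intervals $h[u_i]$ in $h[u]$.

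\begin{prop}\label{prop:finite}
Let $h$ be an intertwiner with the following properties.
\begin{enumerate}
\item[(a)] If $x$ is rational, then $h(x)$ and $h(x^+)$ are rational.
\item[(b)] If $z$ is rational, then $h^*(z):=\sup\{x\mid h(x)\le z\}$ is rational.
\item[(c)] For every adapted pair and every inert interval $[a,b]$, the restriction of $h$ to $(a,b]$ is either continuous and piecewise linear with finitely many rational breakpoints, or a step function with finitely many rational jump points.
\end{enumerate}
Then there is a certificate with $\beta(u)=h[u]$ for all $u$. It is strict if $h$ is a homeomorphism. The integer $q$ can be taken to be a multiple of any given positive integer.
\end{prop}

\begin{proof}
The maps $\tsig(s)$, $s\in A$, have finitely many breakpoints modulo $\Z$. By (b), we can choose an adapted pair $(q,N)$ such that $h^*(z)\in\frac1q\Z$ for each of these breakpoints $z$. We can also make $q$ a multiple of any given positive integer.

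Let $u=[a,b]$ be standard, and suppose that $h(a^+)<z<h(b)$. Then $h\le z$ just to the right of $a$ and, by left-continuity, $h>z$ just to the left of $b$. So $a<h^*(z)<b$. No point of $\frac1q\Z$ lies in the interior of a standard interval. Therefore every $\tsig(s)$, $s\in A$, is affine on $h[u]$.

If $u$ has depth at least $N$, then $\trho(s)$ is affine on $u$ as well. Since $h\trho(s)=\tsig(s)h$, we obtain
\begin{equation}\label{eq:profile}
h[\trho(s)u]=\tsig(s)\,h[u]\qquad\text{and}\qquad h_{\trho(s)u}=h_u .
\end{equation}

Next, the standard subintervals of a given inert interval have only finitely many profiles. Indeed, by (c), the interior of a sufficiently deep subinterval contains at most one breakpoint or jump point of $h$. If it contains none, the profile is $0$ or the identity. If it contains one, the profile is determined by that point and its relative position in the subinterval. This position is a rational number of bounded denominator, so it takes finitely many values.

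Let $P$ consist of the profiles of the intervals of depth at most $N$, together with the profiles of all standard subintervals of the inert intervals of depth $N+1$. There are finitely many intervals of each depth modulo $\Z$, so $P$ is finite.

We claim that $P$ is closed under passing to the profiles of children. The only case to check is that of a child $u$ of an interval of depth $N$. If $u$ is inert, then $h_u\in P$ by definition. Otherwise, Lemma~\ref{lem:inert}(i) and \eqref{eq:profile} show that $h_u$ is the profile of an interval of depth at most $N$. This proves the claim. By induction on the depth, every profile lies in $P$.

We take $P$ as the set of states. For a nonzero profile $p=h_u$, let $\delta(p,i)=h_{u_i}$, and let $\beta(p,i)$ be the relative position of $h[u_i]$ in $h[u]$. This is a box by (a). If the zero profile occurs, put $\delta(0,i)=0$ and $\beta(0,i)=[i/n,(i+1)/n]$. In depth $0$, put $p(u)=h_u$ and $\beta(u)=h[u]$. These last two equations then hold in every depth, and \eqref{eq:profile} shows that we have a certificate. If $h$ is a homeomorphism, then $h[u]=h(u)$ for all $u$, and the automaton is strict.
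\end{proof}

\section{The Simultaneous Topological Conjugacy Problem}\label{sec:conj}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (iii) is Proposition~\ref{prop:extend} together with the remark after Definition~\ref{def:matching}.

For (i), suppose first that $X=S^1$. By Proposition~\ref{prop:extend} or Lemma~\ref{lem:finitecase}, there is a tame conjugator $\varphi$. Choose lifts $h$ of $\varphi$ and $\trho$ of $\rho$, and put $\tsig(w)=h\trho(w)h^{-1}$. Then $h$ is an intertwiner with $h^*=h^{-1}$, and tameness gives (a), (b) and (c). So $h$ is defined by a strict certificate, and Lemma~\ref{lem:sound} applies. For $X=I$, use the reduction of Section~\ref{sec:idea}, take $q$ even, and restrict to $[0,\frac12]$.

For (ii), if $X=I$, we instead identify the endpoints of $I$ and regard the actions as actions on $S^1$. We claim that $\Lambda=S^1$ in both cases. A group acting minimally on $S^1$ is infinite, so $B$ is nonempty and hence dense. For a group acting minimally on $(0,1)$, it is enough to show that $B\not\subseteq\{0\}$. If $B\subseteq\{0\}$, then no nontrivial element has right slope $1$ at $0$. The group is then cyclic, and it cannot act minimally. This proves the claim.

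Now let $\varphi$ be any conjugator. It maps $B$ onto $B'$, so $\Lambda'=S^1$ too. By Corollary~\ref{cor:B}, both $B$ and $B'$ are the set of all rational points. By Lemma~\ref{lem:inert}(ii), there are no inert intervals. So $\varphi$ is tame, and we conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that $X=S^1$. We first decide whether $\rho(\Phi)$ is finite. To do so, compute the images of the balls of $\Phi$ until two consecutive images coincide or some $\partial_\rho(w)$ is nonempty. By Lemma~\ref{lem:finite}, exactly one of these two events occurs. We do the same for $\sigma$. If either group is finite, Lemma~\ref{lem:finitecase} decides the question and constructs a conjugator, since the rotation number of an element of finite order can be read from the orbit of $0$.

If both groups are infinite, fix $\trho$ and run the following searches in parallel.
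\begin{enumerate}
\item[(1)] Look for an $r$ for which there is no $r$-matching.
\item[(2)] Enumerate all lifts $\tsig$, all strict automata and all integers $N$, and look for a certificate.
\end{enumerate}
If (1) succeeds, the tuples are not conjugate. If (2) succeeds, they are conjugate by Lemma~\ref{lem:sound}, and the automaton describes a conjugator. If (1) never succeeds, then Proposition~\ref{prop:extend} gives a tame conjugator, and Proposition~\ref{prop:finite} shows that (2) succeeds. So the algorithm always halts.
\end{proof}

\section{The Semiconjugacy Problem}\label{sec:semi}

The obstructions now come from translation numbers. The next lemma is classical \cite{ghys87,ghys01,matsumoto}, and we include its short proof.

\begin{lem}\label{lem:bounded}
An intertwiner from $\trho$ to $\tsig$ exists if and only if
\begin{equation}\label{eq:bounded}
|\trho(w)0-\tsig(w)0|\le2\qquad\text{for all }w\in\Phi.
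\end{equation}
In particular, semiconjugacy is a symmetric relation.
\end{lem}

\begin{proof}
An intertwiner is at bounded distance from the identity. So if one exists, $\trho(w)$ and $\tsig(w)$ have the same translation number. Both $\trho(w)0$ and $\tsig(w)0$ are within $1$ of this number.

Conversely, \eqref{eq:bounded} implies that $h(x)=\sup_{w}\tsig(w)^{-1}\trho(w)x$ is finite. As a supremum of continuous increasing functions, $h$ is nondecreasing and left-continuous. It commutes with $x\mapsto x+1$, and reindexing the supremum shows that it is equivariant.
\end{proof}

We have to replace an arbitrary intertwiner by one that satisfies the hypotheses of Proposition~\ref{prop:finite}. We use the following standard fact \cite[Proposition 5.6]{ghys01}. If a group acts on $S^1$ without finite orbits, then there is a nonempty perfect closed invariant set that is contained in every nonempty closed invariant set.

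When $\rho$ has no finite orbit, we write $K$ for this set and also for its preimage in $\R$. By Lemma~\ref{lem:finite} we have $K\subseteq\Lambda$. For $x\in\R$ put
\[
x_-=\sup\{y\in K\mid y<x\},\qquad x_+=\inf\{y\in K\mid y>x\}.
\]

\begin{lem}\label{lem:rational}
Suppose that $\rho$ has no finite orbit. Let $f:\R\to\R$ be nondecreasing, with $f(x+1)=f(x)+1$ and $f\trho(w)=\tsig(w)f$ for all $w$. If $x$ is rational, then the left limit of $f$ at $x_-$ and the right limit of $f$ at $x_+$ are rational.
\end{lem}

\begin{proof}
The points near which $f$ is not constant form a nonempty closed invariant set. This set contains $K$, so $f$ is not constant on any open interval that meets $K$.

Let $y=x_-$. Since $K$ is perfect, it accumulates at $y$ from the left. Moreover, either $y=x$ is rational, or $y$ is the left endpoint of a gap of $K$. By Lemma~\ref{lem:periodic}, there are $w\in\Phi$ and $j\in\Z$ such that $g=\trho(w)+j$ fixes $y$ and attracts the points just to its left. Put $g'=\tsig(w)+j$. Then $fg=g'f$, and so $g'$ fixes $L=f(y^-)$.

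Let $t<y$ be close to $y$. If $g'$ fixed $f(t)$, we would have $f(g^it)=f(t)$ for all $i\ge0$. Then $f$ would be constant on $(t,y)$, which meets $K$. Hence $g'$ moves $f(t)$. As $t$ increases to $y$, the point $f(t)$ tends to $L$. So $L$ lies in the boundary of $\Fix(g')$, and it is rational. The proof for $x_+$ is symmetric.
\end{proof}

\begin{prop}\label{prop:semi}
If there is an intertwiner from $\trho$ to $\tsig$, then there is a certificate for $(\trho,\tsig)$.
\end{prop}

\begin{proof}
Let $f$ be an intertwiner. We construct an intertwiner $h$ with the properties (a), (b) and (c) of Proposition~\ref{prop:finite}. An intertwiner sends finite orbits to finite orbits. So, by Lemma~\ref{lem:bounded}, either both actions have a finite orbit or neither has one.

\emph{Case 1: both actions have a finite orbit.} The pointwise stabilizer of a finite orbit has finite index in $\Phi$, so it is finitely generated. Its fixed set is therefore a nonempty finite union of rational points and arcs with rational endpoints. Hence both actions have finite orbits that consist of rational points. Let $O$ and $O'$ be the preimages in $\R$ of two such orbits, and put
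\[
\pi(x)=\max\{y\in O\mid y<x\},\qquad \pi'(x)=\max\{y\in O'\mid y\le x\}.
\]
Then $h=\pi'f\pi$ is an intertwiner. It is a step function with rational values and rational jump points, so it has the three properties.

\emph{Case 2: neither action has a finite orbit.} Let $h(x)$ be the left limit of $f$ at $x_-$. This map is nondecreasing, left-continuous and equivariant, and it commutes with $x\mapsto x+1$. It is constant on $(a,b]$ for every gap $(a,b)$ of $K$. The interior of an inert interval is disjoint from $\Lambda\supseteq K$, so (c) holds.

Let $x$ be rational. By Lemma~\ref{lem:rational}, $h(x)$ is rational. If $x_+>x$, then $h(x^+)=h(t)$ for any rational $t\in(x,x_+)$. If $x_+=x$, then $h(x^+)=f(x^+)$, which is rational by Lemma~\ref{lem:rational}. This proves (a).

For (b), note that $h^*$ is nondecreasing, commutes with $x\mapsto x+1$, and satisfies $h^*\tsig(w)=\trho(w)h^*$. Let $z$ be rational, and define $z_\pm$ using $K'$. Let $\alpha$ be the left limit of $h^*$ at $z_-$, and let $\gamma$ be its right limit at $z_+$. By Lemma~\ref{lem:rational}, with the two actions exchanged, $\alpha$ and $\gamma$ are rational. Clearly $\alpha\le h^*(z)\le\gamma$.

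The set $K'\cap[z_-,z_+]$ has at most three points, so the closure of $h^*(K')$ meets $(\alpha,\gamma)$ in a finite set. This closure is invariant, so it contains $K$. As $K$ is perfect, it is disjoint from $(\alpha,\gamma)$. On the other hand, $h$ is not constant near $h^*(z)$, and therefore $h^*(z)\in K$. We conclude that $h^*(z)$ is $\alpha$ or $\gamma$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix $\trho$; changing it by integer translations only changes the required lift $\tsig$ in the same way. Only finitely many lifts $\tsig$ satisfy \eqref{eq:bounded} on the generators, and we can list them. For each of them, search in parallel for a word that violates \eqref{eq:bounded} and for a certificate. By Lemmas~\ref{lem:sound} and~\ref{lem:bounded} and Proposition~\ref{prop:semi}, exactly one of the two searches succeeds. The actions are semiconjugate if and only if a certificate is found for one of these lifts.
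\end{proof}

\section{Applications and Examples}\label{sec:examples}

Let $Y$ be $(0,1)$ or $S^1$. A group $G$ of homeomorphisms of $Y$ is \emph{locally dense} if, for every open $U\subseteq Y$ and every $x\in U$, the closure of the orbit of $x$ under the elements of $G$ supported in $U$ has nonempty interior. Rubin's theorem \cite{rubin} states that every isomorphism between two such groups is conjugation by a homeomorphism of $Y$.

\begin{cor}\label{cor:iso}
Let $G=\langle y_1,\dots,y_k\rangle$ and $H=\langle z_1,\dots,z_k\rangle$ be subgroups of $F$ that are locally dense on $(0,1)$, or subgroups of $T$ that are locally dense on $S^1$.
\begin{enumerate}
\item[(i)] One can decide, uniformly in the generators, whether $y_i\mapsto z_i$ extends to an isomorphism $G\to H$.
\item[(ii)] Every isomorphism $G\to H$ is conjugation by a self-similar homeomorphism, possibly composed with the reflection $x\mapsto1-x$.
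\item[(iii)] There is a procedure that, given the generators, halts if and only if $G\cong H$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{A} to $(y_i)$ and $(z_i)$, and also to $(y_i)$ and the conjugate of $(z_i)$ by the reflection. By Rubin's theorem, the map extends to an isomorphism exactly when one of the two answers is positive.

A locally dense group acts minimally. Otherwise, the boundary of a proper nonempty closed invariant set would be nonempty, invariant and nowhere dense. So (ii) follows from Theorem~\ref{B}(ii).

For (iii), enumerate the generating $k$-tuples of $H$, each together with words that express the $z_i$ in it, and apply (i) to each of them.
\end{proof}

The following familiar embedding shows that, in Theorem~\ref{B}, self-similar cannot be improved to piecewise linear.

\begin{ex}\label{ex:ternary}
Take $n=3$, and consider the automaton with one state and with the boxes $[0,\frac12]$, $[\frac12,\frac34]$, $[\frac34,1]$. It defines a homeomorphism $\psi$ of $I$ whose rescaled restriction to every interval $[j/3^d,(j+1)/3^d]$ is $\psi$ itself. In particular, $\psi$ is linear on no interval. It sends these intervals to dyadic intervals whose lengths are powers of $2$.

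Every element of $F_3$ maps the pieces of one subdivision into such ternary intervals affinely onto the pieces of another. Therefore $\psi F_3\psi^{-1}\subseteq F$. So a generating tuple of $F_3$ is topologically conjugate to a tuple in $F$. The conjugator $\psi$ is the only one, because $F_3$ has trivial centralizer in the group of increasing homeomorphisms of $I$.
\end{ex}

Our obstructions use the cyclic order, and our certificates use the fact that the slopes of each tuple are powers of one integer. This leaves two natural cases untouched.

\begin{quest}
Is simultaneous topological conjugacy decidable for Thompson's group $V$ acting on the Cantor set? Is it decidable for piecewise linear homeomorphisms of $I$ with arbitrary rational breakpoints and slopes?
\end{quest}

\end{document}
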